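\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\uC}{\underline{C}}
\newcommand{\uCF}{\underline{\mathit{CF}}}
\newcommand{\hCF}{\widehat{\mathit{CF}}}
\newcommand{\tHF}{\widetilde{\mathit{HF}}}
\newcommand{\Calg}{C_{\mathrm{alg}}}

\begin{document}

\title[Invariance of the Knot Floer Cube of Resolutions]{A Short Proof of Invariance for the Spectral Sequence of the Knot Floer Cube of Resolutions}
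\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dowlin proved that the spectral sequence of the untwisted cube of resolutions for knot Floer homology is a link invariant from the second page on, and that the second page categorifies the HOMFLY-PT polynomial. We give a short proof. When each strand of the braid is twisted by its own parameter, the homology of every resolution lies in a single degree. It follows that the whole spectral sequence is obtained by applying an additive functor to the Rouquier complex.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of a theorem of Dowlin that connects the HOMFLY-PT polynomial with knot Floer homology. The theorem grew out of the following form of a conjecture of Dunfield, Gukov and Rasmussen \cite{DGR}.

\begin{conj}
The HOMFLY-PT homology of a knot is a page of a spectral sequence which converges to its knot Floer homology.
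\end{conj}

\noindent
The cube of resolutions of Ozsv\'ath and Szab\'o \cite{OScube}, untwisted by Manolescu \cite{Man}, supplies a candidate. It assigns to a decorated braid diagram $D$ a filtered complex $C_F(D)$ over $\Z_2$ which computes $\mathit{HFK}^-$. The pages $E^F_k(D)$ of its spectral sequence carry the Maslov grading $M$, the Alexander grading $A$, and a vertical grading $gr_v$. Manolescu conjectured that $E_2^F(D)$ is HOMFLY-PT homology. Dowlin compared the two theories at each vertex of the cube in \cite{Dow2}, and then proved the following.

\begin{thm}[\cite{Dow}]\label{main}
Let $D$ be a decorated braid diagram of an oriented link $L$. For each $k\ge2$, the isomorphism class of the triply graded complex $E_k^F(D)$ depends only on $L$. The spectral sequence converges to $\mathit{HFK}^-(L)$, and
\[ \sum(-1)^Mq^{2A}a^{2M-4A+gr_v}\dim E_2^F(D)_{M,A,gr_v}=\frac{q}{a-a^{-1}}\,P_H(a,q,L). \]
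The same invariance holds for the unreduced complex $\widetilde C_F(D)$, whose second page has graded Euler characteristic $P_H(a,q,L)$.
\end{thm}

\noindent
Here $aP_H(L_+)-a^{-1}P_H(L_-)=(q-q^{-1})P_H(L_s)$, and the unknot has value $(a-a^{-1})/(q-q^{-1})$.

The proof in \cite{Dow}, which is the only one we know of, extends holomorphic triangle maps to the cube and then treats each Reidemeister move by cases, twenty of them for the third move. It relies on the computations of \cite{Dow1} and \cite{Dow2}. We use none of these steps or results. Instead we compute the filtered complex.

Suppose that $D$ is the closure of a braid word $w$ on $b$ strands. Let $T$ be the local ring of $\Z_2[t_2,\dots,t_b]$ at $(1,\dots,1)$, put $t_1=(t_2\cdots t_b)^{-1}$, and let $\K$ be the Koszul complex of $t_2+1,\dots,t_b+1$ over $T$. View a bimodule $\B$ over $\Z_2[x_1,\dots,x_b]$ as a module over two sets of variables $x_j$ and $y_j$, and define
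\[ \Phi(\B)=\frac{(\B\otimes_{\Z_2} T)/(y_1+t_1x_1,\dots,y_b+t_bx_b)}{\text{elements killed by a power of }\pi},\qquad \pi=x_1\cdots x_b. \]
This is an additive functor, so it can be applied to the Rouquier complex $F(w)$.

\begin{thm}\label{model}
The complexes $C_F(D)$ and $\Calg(w)=\Phi(F(w))\otimes_T\K$ are joined by a zigzag of filtered chain maps which induce triply graded isomorphisms on $E_k$ for all $k\ge1$.
\end{thm}

Invariance under the second and third Reidemeister moves is then inherited from $F(w)$, for all pages at once. The first move is a computation in the ring $\Z_2[z,\tau^{\pm1}]/(z(\tau+1))$, and the Euler characteristic follows from the skein relation. Theorem \ref{model} itself comes from a dimension count and the fact that a planar graph is its own mirror image. Apart from the usual boundary degenerations, the only holomorphic discs we count are two bigons.

Several ideas here are taken from earlier work. Twisting to put the vertex homology in one degree, and the identification of the edge maps with zip and unzip maps, are due to Ozsv\'ath and Szab\'o \cite{OScube}. They use one parameter $t$ and invert $t-1$, so the untwisted complex is lost. Gilmore studied the invariance of their cube by algebraic methods \cite{Gil1}, and expressed its non-local relations as an ideal quotient \cite{Gil2}, which anticipates the denominator of $\Phi$. The closest construction to ours is that of Beliakova, Putyra, Robert and Wagner \cite{BPRW}. They describe the one-parameter cube by quotients of twisted traces of Soergel bimodules, remove torsion, and set $t=1$, arriving at $\mathfrak{gl}_0$ homology. Our additional observation is that with one parameter per strand, the vertex homology remains in one degree even when no $t_j-1$ is inverted.

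Section 2 recalls the cube of resolutions and Rouquier complexes. Section 3 proves Theorem \ref{model}, and Section 4 deduces Theorem \ref{main}. Section 5 recovers Dowlin's comparison with HOMFLY-PT homology.

\section{Background}

We assume the foundations of Heegaard Floer theory for multi-pointed diagrams \cite{OSlinks,Lip}, and we work in characteristic $2$ throughout.

\subsection{The Heegaard Diagram}

The diagram $D$ has $b$ strands and $c$ crossings. It is oriented upward and closed clockwise. Its vertices are the crossings, a marked bivalent vertex on the closing arc of the leftmost strand, and possibly further bivalent vertices within the braid. Every circle must contain a vertex.

The Heegaard surface is the projection sphere. Put a basepoint $O_e$ in the middle of each edge $e$ and a basepoint $X$ at each bivalent vertex. At each unmarked vertex, a circle $\alpha$ bounds a thin disc which contains the vertex and follows the outgoing edges just past their $O$'s. A circle $\beta$ does the same for the incoming edges. At a crossing, number the outgoing edges $1,2$ and the incoming edges $3,4$ from left to right. Add a circle $\alpha'$ inside $\alpha$ which follows only edge $2$, and a circle $\beta'$ inside $\beta$ which follows only edge $3$. See Figure \ref{fig}.

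\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,font=\small]
\draw[red] (0,1) circle (2); \draw[red] (0,1) circle (1.35);
\draw[blue,dashed] (0,-1) circle (2); \draw[blue,dashed] (0,-1) circle (1.35);
\node at (0,0) {$A_0$}; \node at (0,.66) {$B$}; \node at (0,-.66) {$B'$};
\node at (-1.32,0) {$A_-$}; \node at (1.32,0) {$A_+$};
\node at (-1.1,2.25) {$O_1$}; \node at (.3,1.65) {$O_2$};
\node at (-.3,-1.65) {$O_3$}; \node at (1.1,-2.25) {$O_4$};
\foreach \p in {-1.732,-.907,.907,1.732} \fill (\p,0) circle (1.4pt);
\node at (-2.05,0) {$\ell$}; \node at (2.05,0) {$r$};
\node at (-.56,0) {$\ell'$}; \node at (.58,0.02) {$r'$};
\node at (1.9,2.2) {$\alpha$}; \node at (1.35,1.85) {$\alpha'$};
\node at (-1.9,-2.2) {$\beta$}; \node at (-1.35,-1.85) {$\beta'$};
\end{tikzpicture}
\caption{The circles at a crossing, before they are stretched along the edges.}\label{fig}
\end{figure}

An intersection point is \emph{central} if it is near a vertex, and is an \emph{edge point} if it is near some $O_e$. Both kinds come in pairs, left and right with respect to the orientation of $D$. A \emph{face} is a region outside all the discs. The marked $X$ lies in the outer face. An \emph{$\alpha$-region} is a component of the complement of the circles $\alpha,\alpha'$, and \emph{$\beta$-regions} are defined similarly.

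Let $\phi$ be a domain from $\x$ to $\y$, and let $u$ be an intersection point of two circles. Let $n$ and $n'$ be the multiplicities of $\phi$ in the quadrants at $u$ which lie in exactly one of the two discs. Then
\begin{equation}\label{corner}
n+n'-n_{\mathrm{both}}-n_{\mathrm{neither}}=\pm(1_{u\in\x}-1_{u\in\y}).
\end{equation}
The sign is $+$ at right central points and left edge points, and $-$ at the others.

\subsection{The Twisted Cube of Resolutions}

Let $P$ be the polynomial ring over $T$ with one variable $U_e$ for each edge. Let $\m$ be the ideal generated by all $U_e$ and $t_j+1$. An element outside $\m$ which is homogeneous in the $U_e$ is a unit.

Write $x_1$ and $y_1$ for the variables of the edges leaving and entering the marked vertex. For $j\ge2$, let $e$ be the edge containing the $j$th closing arc, and put $x_j=U_e$ and $y_j=t_jx_j$. Place a point of weight $t_j$ on $e$, in the same $\alpha$-region as $O_e$ but outside the $\beta$ discs. Give every $O_e$ the weight $U_e$. The weight of a domain is the product of the weights it covers, with multiplicity. At a vertex, the variable of an \emph{outgoing} edge always includes its factor $t_j$, if it has one. With this convention, put $L_p=U_1+U_2+U_3+U_4$ at a crossing $p$.

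The \emph{special point} of $p$ is $\ell'$ if $p$ is negative and $r'$ if $p$ is positive. Let $m_p(\phi)$ be the sum of the four multiplicities of $\phi$ around it. The complex $\uC(D)$ is the free $P$-module on Floer generators $\x$ with a label $\epsilon_p$ at each crossing. The label is $0$, $*$ or $2$ if $\x$ contains the special point, and is $1$ otherwise. The differential has two kinds of terms.
\begin{itemize}
\item It counts, with their weights, holomorphic discs $\phi$ of index one which miss the $X$'s at bivalent vertices. Such a disc changes each $\epsilon_p$ to $\epsilon_p+m_p(\phi)$, which must be at most $2$. If $\epsilon_p=*$, we require $m_p(\phi)=0$ and keep the label.
\item It changes one label by $0\xrightarrow{1}*\xrightarrow{L_p}2$ at a negative crossing, or by $0\xrightarrow{L_p}*\xrightarrow{1}2$ at a positive crossing.
\end{itemize}
The two kinds of terms commute. The boundary degenerations of index two are the $\alpha$-regions and $\beta$-regions, each counted once \cite[Theorem 5.5]{OSlinks}. Only the four at each crossing $p$ miss the $X$'s. Together they contribute $L_p$ from $\epsilon_p=0$ to $\epsilon_p=2$, which cancels the path through $*$. Hence $d^2=0$.

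This is the construction of \cite[Section 4]{OScube}, performed at every crossing, with our choice of weights. The untwisted complex of \cite{Man,Dow} is
\[ C_F(D)=\uC(D)/(t_2+1,\dots,t_b+1). \]
Canceling its arrows with coefficient $1$ between labels gives $\mathit{CFK}^-(L)$, so the convergence in Theorem \ref{main} holds by construction. For the unreduced complex $\widetilde C_F(D)$, one moves the marked vertex to a new split strand on the left and sets the variable of that strand to zero.

A negative crossing is smoothed for the labels $0,1$ and singularized for $*,2$. A positive crossing is singularized for $0,*$ and smoothed for $1,2$. In each case the first resolution has height $0$ and the second has height $1$. The sum of the heights is $gr_{cube}$, and $d=d_0+d_1+\cdots$, where $d_i$ raises $gr_{cube}$ by $i$.

\subsection{The Vertices of the Cube}\label{vertices}

A complete resolution $S$ has a Heegaard diagram of its own. At a smoothing, place $X$'s at $B$ and $B'$. At a double point, delete $\alpha'$ and $\beta'$ and place one basepoint, usually written $XX$, in the central bigon. Let $\X$ consist of these points and the $X$'s at bivalent vertices. Let $\uCF(S)$ be the Floer complex which counts weighted discs missing $\X$. The summand of $(\uC(D),d_0)$ at $S$ is
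\[ \uC(S)=\uCF(S)\otimes\bigotimes_{p\text{ singular}}\big(P\xrightarrow{L_p}P\big). \]

Each $\alpha$-region and each $\beta$-region contains one point of $\X$. So the periodic domains missing $\X$ are spanned by the differences between the $\alpha$-region and the $\beta$-region of an unmarked $X\in\X$. Every coefficient of such a combination occurs as a multiplicity with both signs. Thus the diagram is admissible, and all our counts are finite.

Let $v=|\X|-1$ be the number of $\alpha$ circles. We use two standard facts.
\begin{enumerate}
\item[(F1)] Setting all weights to $1$ gives the complex $\hCF$ of a $(v+1)$-pointed diagram of $S^3$, whose homology is $H_*((S^1)^v)$ \cite[Section 4]{OSlinks}. We define a grading $N$ by $N(\x)-N(\y)=\mu(\phi)-2n_\X(\phi)$, normalized so that this homology occupies degrees $0,\dots,v$.
\item[(F2)] The $N$-graded group $\tHF(S)=H_*(\uCF(S)/\m)$ is the same for all Heegaard diagrams of the singular link $S$ with its given vertices. This is the invariance of the sutured Floer homology of its exterior \cite{Juh}. The Heegaard moves avoid $\X$, so they also act on $\hCF$ and preserve $N$; compare \cite[Theorem 2.4]{OSS}.
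\end{enumerate}
The \emph{homological degree} $h$ on $\uC(S)$ is $N$ plus the Koszul degree, where each factor $P\to P$ lies in degrees $1$ and $0$.

\subsection{The Three Gradings}\label{gradings}

The differential of $\uC(D)$ has bidegree $(M,A)=(-1,0)$. Each $U_e$ has bidegree $(-2,-1)$, and each $t_j$ has bidegree $(0,0)$. On each $\uC(S)$, the grading $M-2A$ differs from $h$ by a constant. We use the absolute gradings of \cite[Section 1]{OScube}: in the fully singular resolution, the generator made of left central points, in Koszul degree $0$, has $M=2A=c-b+1$. Finally,
\[ gr_v=2\,gr_{cube}-c-b+1. \]
For $\widetilde C_F(D)$ the new strand is counted in $b$. Up to normalization these are the gradings of \cite{Dow}. We list degrees in the order $(M,2A,gr_v)$.

\subsection{Rouquier Complexes}\label{rouq}

Let $R=\Z_2[x_1,\dots,x_b]$. Cut $S$ open along the closing arcs. Let $\B_S$ be the polynomial ring over $\Z_2$ on the edges of the open braid, modulo $U_1+U_2=U_3+U_4$ and $U_1U_2=U_3U_4$ at double points, with variables identified across bivalent vertices and along both arcs of a smoothing. It is an $R$-bimodule through the bottom variables $x_j$ and the top variables $y_j$, and stacking is tensor product over $R$. Write $\B_i$ for the bimodule of one double point on strands $i,i+1$. The complex $F(w)$ is the tensor product, over the letters of $w$, of
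\[ F(\sigma_i)=\Big[\underset{(1,1,-1)}{\B_i}\xrightarrow{\ 1\ }\underset{(0,1,1)}{R}\Big],\qquad
F(\sigma_i^{-1})=\Big[\underset{(0,-1,-1)}{R}\xrightarrow{U_2+U_3}\underset{(1,1,1)}{\B_i}\Big]. \]
The maps are called \emph{unzip} and \emph{zip}, and the degree of $1$ is shown under each term. In $\Calg(w)$ we give the generators of $\K$ degree $(1,0,0)$, shift all three gradings by $1-b$, and filter by $gr_v$.

The next lemma is due to Rouquier \cite{Rou}. We include the usual argument to show that it holds in characteristic $2$.

\begin{lem}\label{braid}
Up to graded homotopy equivalence of complexes of bimodules, $F(w)$ depends only on the braid represented by $w$.
\end{lem}

\begin{proof}
Distant letters commute. We have $\B_i\B_i=\B_i\oplus u\B_i$, where $u$ is either middle variable. In either order, the product of $F(\sigma_i)$ and $F(\sigma_i^{-1})$ has the form $\B_i\to\B_i\B_i\oplus R\to\B_i$. The first map sends $1$ to $u$ plus an outer variable in $\B_i\B_i$, so it projects isomorphically to $u\B_i$. The second map is an isomorphism on the other summand of $\B_i\B_i$. Canceling both leaves $R$.

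Now let $|i-j|=1$. The bimodule $\B_i\B_j\B_i$ is generated by $1$ and the variable $u$ of the edge joining the two $\B_i$ vertices. Consider the maps
\[ \B_i\subset\B_i\B_i\xrightarrow{\text{zip}}\B_i\B_j\B_i,\qquad \B_i\B_j\B_i\xrightarrow{\text{unzip}}\B_i\B_i\to u\B_i. \]
The first sends $1$ to $u$ plus outer variables, so their composite is an isomorphism. Hence the kernel of the second is a direct summand generated by $1$, of rank $8-2=6$ over $R$. It is a quotient of $\B_{ij}=R\otimes_{R^{S_3}}R$, where $S_3$ permutes the three strands. Since $\B_{ij}$ is free of rank $6$, the two are equal. In $F(\sigma_i\sigma_j\sigma_i)$, cancel the complementary summand against $u\B_i$. Then cancel the rest of $\B_i\B_i$ against one copy of $\B_i$ in the next term. This leaves
\[ \B_{ij}\to\B_i\B_j\oplus\B_j\B_i\to\B_i\oplus\B_j\to R, \]
where each summand is generated by $1$ and each component sends $1$ to $1$. This complex is symmetric in $i$ and $j$.
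\end{proof}

\section{An Algebraic Model for the Cube}

For $X\in\X$, let $Q_X$ be the sum of the weights of its $\alpha$-region and its $\beta$-region. This is $U_1U_2+U_3U_4$ at a double point and $x_1+t_2\cdots t_by_1$ at the marked vertex. Elsewhere it is the sum of the incoming and outgoing variables. Let $I_S\subset P$ be generated by the $Q_X$ and by the $L_p$ at double points. Comparing definitions, we see that $\Phi(\B_S)$ is the ring
\[ \A(S)=(P/I_S)/(\pi\text{-torsion}). \]

\subsection{The Homology of a Complete Resolution}

\begin{lem}\label{range}
The group $\tHF(S)$ lies in degrees $0\le N\le v$ and has dimension at most one in degree $0$.
\end{lem}

\begin{proof}
By (F2) we may use the diagram in which each smoothing is drawn as two bivalent vertices. (It is obtained by two handleslides and an isotopy at each smoothing \cite[Section 2.2]{Man}.) Every unmarked vertex now has one $\alpha$ and one $\beta$ circle. So the edges which carry a coordinate of a generator $\x$ form disjoint oriented cycles. We claim that
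\begin{equation}\label{degree}
N(\x)=\#\{\text{right points in }\x\}+\#\{\text{cycles of }\x\}.
\end{equation}

Since $N$ ignores the $O$'s, we may retract the circles from every edge which carries no coordinate of $\x$. Replacing a right point by its left partner lowers $N$ by one, since an empty bigon missing $\X$ joins them. The discs along a cycle form a closed chain. The cycle runs clockwise, so the polygon enclosed by this chain has its corners at right points, and by \eqref{corner} it leads from the edge points to the central points. Its interior contains $n_\X$ further coordinates, so its index is $1+2n_\X$. Thus this replacement removes a cycle and lowers $N$ by one. Finally, if $\x$ consists of left central points, the retracted diagram has $v$ isolated pairs of circles, and $\x$ is the bottom class in (F1). This proves \eqref{degree}. In particular, one generator has degree $0$ and all the others have positive degree.

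Reversing the orientation of the Heegaard surface dualizes the complex, replaces $N$ by $v-N$, and presents the mirror image of $S$. But $S$ is planar, so it is its own mirror image. By (F2), $\dim\tHF_N(S)=\dim\tHF_{v-N}(S)$, which gives the upper bound.
\end{proof}

We need the acyclicity lemma of Peskine and Szpiro \cite{PS} in the following form. It follows from \cite[Lemma 20.11]{Eis} by localizing at a minimal prime of the support of $H_{>0}(C)$.

\begin{lem}\label{acyclic}
Let $C$ be a complex of finitely generated free modules over a regular Noetherian ring, lying in degrees $0,\dots,\lambda$. If an ideal of height at least $\lambda$ annihilates $H_*(C)$, then $H_i(C)=0$ for $i>0$.
\end{lem}

\begin{prop}\label{vertex}
The homology of $\uC(S)$ lies in degree $h=0$ and is isomorphic to $\A(S)$ as a $P$-module.
\end{prop}

\begin{proof}
Let $\lambda$ be $v$ plus the number of double points. Counting outgoing edges shows that $S$ has $\lambda+1$ edges. Cancel unit entries in the differential of $\uCF(S)$ until it vanishes modulo $\m$. By Lemma \ref{range}, $\uC(S)$ becomes a free complex in degrees $0,\dots,\lambda$ with at most one generator in degree $0$. So $H_0(\uC(S))\cong P/J$ for some ideal $J$.

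Each $Q_X$ acts null-homotopically on $\uCF(S)$. The homotopy counts discs which cover $X$ once and miss the rest of $\X$, and the two boundary degenerations through $X$ contribute $Q_X$. Hence $I_S$ annihilates the homology of $\uC(S)$, and $I_S+(\pi)$ annihilates the homology of the cone of $\pi$ on $\uC(S)$.

Consider the zero set of $I_S$, over $\overline{\Z_2}$, in the space with coordinates $U_e$ and $t_2,\dots,t_b\ne0$. This space has dimension $\lambda+b$. At a double point, the outgoing values are a permutation of the incoming values. So $x_1,\dots,x_b$ determine all the edge variables and all the $y_j$ up to finitely many choices, and $t_j=y_j/x_j$ whenever $x_j\neq0$. The part of the zero set where $\pi\ne0$ therefore has dimension at most $b$. Where exactly $k>0$ of the $x_j$ vanish, the corresponding $k$ values $t_j$ are constrained by $t_1\cdots t_b=1$, so the dimension is at most $(b-k)+(k-1)=b-1$. Localization cannot lower heights, so
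\[ \operatorname{ht}I_S\ge\lambda,\qquad\operatorname{ht}(I_S+(\pi))\ge\lambda+1. \]
By Lemma \ref{acyclic}, both $\uC(S)$ and the cone of $\pi$ have homology only in degree $0$. Thus $H_*(\uC(S))\cong P/J$, where $J\supset I_S$ and $P/J$ has no $\pi$-torsion.

It remains to show that $J$ vanishes in $\Lambda=(P/I_S)[\pi^{-1}]$. In this ring the variables across any horizontal level of the braid have product $\pi$, so all weights are units. The relations $Q_X=0$ say that every periodic domain missing $\X$ has weight $1$. Hence the weight of a domain missing $\X$ depends only on its endpoints, and rescaling the generators gives $\uCF(S)\otimes_P\Lambda\cong\hCF\otimes_{\Z_2}\Lambda$. In degree $0$, the homology of the left side is $\Lambda/J\Lambda$, by right exactness and because the $L_p$ at double points vanish in $\Lambda$. The homology of the right side in degree $0$ is $\Lambda$ by (F1). So $J\Lambda=0$.
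\end{proof}

\subsection{The Edge Maps}

Let $\x_S\in\uC(S)$ be the generator which uses the left central point $\ell$ of $\alpha\cap\beta$ at every unmarked vertex, with the following point and label at each crossing:
\[ \begin{array}{c|cc}
 & \text{singular} & \text{smoothed}\\ \hline
\text{positive} & (r',*) & (r',2)\\
\text{negative} & (\ell',2) & (r',1)
\end{array} \]

\begin{lem}\label{edge}
We have $d_0\x_S=0$. If $S\to S'$ is an edge of the cube at a crossing $p$, the corresponding component of $d_1\x_S$ is $\x_{S'}$ when $p$ is positive, and $(U_2+U_3)\x_{S'}$ when $p$ is negative.
\end{lem}

\begin{proof}
The arrow $*\to2$ gives the stated term at a positive crossing, and no other arrow between labels leaves $\x_S$. Let $\phi\ge0$ be a domain from $\x_S$ to $\y$ which is counted by $d_0$ or $d_1$.

Sum \eqref{corner} over the left points near $O_e$ and over the right points, and subtract. This shows that the multiplicity of the face to the left of $e$ exceeds that of the face to the right by the number of coordinates of $\y$ on $e$. The outer face has multiplicity $0$, and every face is reached from it by crossing edges from left to right. So $\phi$ vanishes on all faces, and $\y$ is central.

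Next we show that $\phi$ vanishes at $A_0$ and $A_\pm$ at each crossing $p$. If $\epsilon_p\neq1$, then $m_p(\phi)=0$ and $\y$ contains the special point. Equation \eqref{corner} at its partner handles the remaining region. If $\epsilon_p=1$, then $m_p(\phi)\le1$, so \eqref{corner} at $\ell'$ gives $n_{A_0}=n_{A_-}=0$ and $n_B+n_{B'}=1_{\ell'\in\y}$. At $r'$ it then gives $n_{A_+}=1_{\ell'\in\y}+1_{r'\in\y}-1$. So $n_{A_+}=0$, and $\y$ contains $\ell'$ or $r'$.

At every unmarked vertex, \eqref{corner} now forces $\ell\in\y$ and forces $\phi$ to vanish around $\ell$. So $\partial\phi$ contains no arc of the circles $\alpha$ or $\beta$. Likewise it contains no arc of $\alpha'$ or $\beta'$ unless $\epsilon_p=1$ and $n_B+n_{B'}=1$. That case raises the height at $p$, so it occurs at no more than one crossing. A nonzero $\phi$ is therefore one of the two empty bigons from $r'$ to $\ell'$, covering $B$ and $O_2$, or $B'$ and $O_3$. Each is counted once.
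\end{proof}

\begin{lem}\label{generate}
The class of $\x_S$ generates $H_*(\uC(S))$.
\end{lem}

\begin{proof}
We induct on the number of smoothings, for all choices of signs of the crossings at once. If there are no smoothings, $\x_S$ is the only generator with $h\le0$, by \eqref{degree}.

Otherwise, let $S'$ be obtained from $S$ by singularizing a smoothed crossing $p$, on strands $i$ and $i+1$. Neither $\uC(S)$ nor $\x_S$ depends on the sign of $p$, so take $p$ negative. By Proposition \ref{vertex} and induction, the edge map is a map $\A(S)\to\A(S')$, with $[\x_{S'}]=1$. Let $f=[\x_S]$ and let $g$ be the image of $1$. Both are homogeneous, and Lemma \ref{edge} gives
\[ fg=U_2+U_3,\qquad (U_1+U_3)g=0\qquad\text{in }\A(S'), \]
the second equation holding because $U_1=U_3$ in $\A(S)$.

Any way of routing the strands through the double points defines a ring map from $\A(S')$ to the field $\Z_2(x_1,\dots,x_b)$, with $t_j\mapsto y_j/x_j$. If the strands cross only at $p$, then $U_1+U_3\mapsto x_i+x_{i+1}\ne0$. So $g$ is not a unit, and $g\in\m$. If the strands never cross, the map takes values in $R$ and sends $\m$ into $(x_1,\dots,x_b)$, while $U_2+U_3\mapsto x_i+x_{i+1}$. So $fg\notin\m^2$. Hence $f$ is a unit.
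\end{proof}

\subsection{The Higher Differentials}

\begin{proof}[Proof of Theorem \ref{model}]
By Proposition \ref{vertex} and Lemmas \ref{edge} and \ref{generate}, sending $[\x_S]$ to $1$ identifies $(H_*(\uC(D),d_0),d_1^*)$ with $\Phi(F(w))$. The gradings agree at the fully singular resolution by Section \ref{gradings}. They agree everywhere because the edge maps are homogeneous and nonzero. In particular $d_1$ preserves $h$, and $h-(M-2A)-gr_{cube}$ is constant on the cube. So $d_i$ changes $h$ by $i-1$.

Let $C'\subset\uC(D)$ be spanned by the elements with $h>0$ and the $d_0$-cycles with $h=0$. It is a subcomplex, since $d_1$ commutes with $d_0$ and the higher $d_i$ raise $h$. For the same reason there is a chain map $C'\to\Phi(F(w))$ which kills the part with $h>0$ and sends a $d_0$-cycle to its class. The $d_0$-homology of $\uC(D)$ lies in degree $h=0$, so this map and the inclusion are both isomorphisms on $E_1$. This remains true after tensoring with the bounded free complex $\K$. Finally, $\K$ resolves $\Z_2$ and $\uC(D)$ is free over $T$. So all three maps in
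\[ C_F(D)\longleftarrow\uC(D)\otimes_T\K\longleftarrow C'\otimes_T\K\longrightarrow\Phi(F(w))\otimes_T\K \]
are isomorphisms on $E_1$, and hence on every later page.
\end{proof}

\section{The Proof of Invariance}

By Theorem \ref{model} and Markov's theorem, it suffices to consider stabilization, the braid relations, and cyclic rotation of the word $w$. We will use that any minimal set of generators for the maximal ideal of $T$ has Koszul complex isomorphic to $\K$.

\subsection{Reidemeister I}

Add a strand, and a crossing $\sigma_b^{\pm1}$ at the top of $w$. At the new crossing $U_1=t_bx_b$, $U_2=t_{b+1}x_{b+1}$ and $U_4=x_{b+1}$, while $U_3$ is the last top variable of $w$. Put
\[ \tau=t_{b+1},\qquad s=t_bt_{b+1},\qquad z=U_1+U_4. \]
Both resolutions satisfy $U_1U_2=U_3U_4$. Modulo torsion we can cancel $x_{b+1}$, obtaining $U_3=sx_b$. So for each resolution $S$ of $w$, the relations of $\A(S)$ hold with $s$ in place of $t_b$. The remaining relation is $L_p=z(\tau+1)=0$ for the singularization, and $\tau=1$ for the smoothing. Let
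\[ Y=\Z_2[z,\tau^{\pm1}]/(z(\tau+1)),\qquad Y'=Y/(\tau+1)=\Z_2[z]. \]
The ring $\A(S)\otimes Y$ embeds in $\A(S)[z]\times\A(S)[\tau^{\pm1}]$. On both factors, $x_1,\dots,x_b$ and $x_{b+1}=z+s\tau^{-1}x_b$ are nonzerodivisors, so there is no further torsion. The two new vertex rings are therefore $\A(S)\otimes Y$ and $\A(S)\otimes Y'$, up to localization at $t=1$, which does not affect Koszul homology.

Form the Koszul complex using $s$ and $\tau$ in place of $t_b$ and $t_{b+1}$ (using $\tau$ alone if $b=1$). Up to the same localization, $\Calg(w\sigma_b^{\pm1})$ is the tensor product over $\Z_2$ of $\Calg(w)$ with the Koszul complex of $\tau+1$ on
\[ Y\xrightarrow{\ 1\ }Y'\quad\text{(positive)},\qquad Y'\xrightarrow{\ z\ }Y\quad\text{(negative)}. \]
If $\theta$ is the Koszul generator, the Koszul homologies of $Y$ and $Y'$ are
\[ \Z_2[z]\oplus z\Z_2[z]\theta\qquad\text{and}\qquad\Z_2[z]\oplus\Z_2[z]\theta. \]
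So the $E_2$ page of the new factor is one-dimensional. It is spanned by the cycle $\theta\in Y'\theta$ in the positive case and by the cycle $1\in Y$ in the negative case. Each has degree $(1,1,1)$, which is canceled by the shift for the new strand. By the K\"unneth formula, tensoring with this cycle is a filtered map $\Calg(w)\to\Calg(w\sigma_b^{\pm1})$ which is a graded isomorphism on $E_2$, and hence on all later pages.

\subsection{Reidemeister II and III}

Apply the additive functor $\Phi(-)\otimes_T\K$ to the homotopy equivalences of Lemma \ref{braid}. The resulting filtered maps are homotopy equivalences on $E_1$, so they are isomorphisms on $E_k$ for $k\ge2$.

\subsection{Conjugation and the Unreduced Version}

As in \cite{Dow}, we compare with the unreduced complex, which does not see where the braid was cut. Let $1\sqcup w$ be $w$ with a split strand, numbered $0$, on the left. The Floer cube of its closure is $\widetilde C_F(D)[x_0]$. In the algebraic model, the relation $(t_0+1)x_0=0$ gives $t_0=1$ modulo torsion. Forming the Koszul complex with $t_0,t_2,\dots,t_b$, we get
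\[ \Calg(1\sqcup w)\cong\Calg(w)[x_0]\otimes V, \]
where $V$ has zero differential and a basis in degrees $(-1,-1,-1)$ and $(0,-1,-1)$.

All pages are finite-dimensional in each Alexander grading and bounded above in that grading. Their Poincar\'e series therefore lie in a ring of Laurent series, where nonzero factors can be canceled. By Theorem \ref{model},
\begin{equation}\label{unreduced}
E_k(\widetilde C_F(D))\cong E_k^F(D)\otimes V\qquad(k\ge1)
\end{equation}
as graded vector spaces. Cyclic rotation of $w$ does not change the Heegaard diagram for $\widetilde C_F(D)$, so it does not change the graded dimension of $E_k^F(D)$. The graded dimensions of $E_k$ and $E_{k+1}$ determine the rank of the differential on $E_k$ in each degree, by induction on $gr_v$. So they determine $E_k$ as a complex. This completes the proof of invariance for $C_F(D)$, and \eqref{unreduced} gives it for $\widetilde C_F(D)$.

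\subsection{The Graded Euler Characteristic}

Let $\chi$ be the sum in Theorem \ref{main}. The differential on $E_1$ lowers $M$ by one and preserves the exponents of $q$ and $a$, so $\chi$ can be computed on $E_1(\Calg(w))$. Fix a crossing. Let $\chi_s$ be the value for the word with that letter omitted, and let $\chi_\times$ be the value with an unshifted $\B_i$ in its place. The degrees in Section \ref{rouq} give
\[ \chi_+=a^{-1}q(\chi_s-\chi_\times),\qquad\chi_-=a(q^{-1}\chi_s-q\chi_\times). \]
Hence $a\chi_+-a^{-1}\chi_-=(q-q^{-1})\chi_s$. A link invariant which satisfies this relation on closed braids is determined by its value on the unknot \cite[Sections 5--6]{Jones}. That value is $1/(1-q^{-2})$, so $\chi=qP_H/(a-a^{-1})$. The factor $V$ in \eqref{unreduced} contributes $q^{-1}(a-a^{-1})$, so the unreduced theory has Euler characteristic $P_H$. This proves Theorem \ref{main}. \qed

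\begin{rem}\label{reduced}
For a knot, \cite{Dow} also considers a reduced complex, the cone of some $U_e$ on $C_F(D)$, with the cone map raising $gr_{cube}$ by one. The maps in Theorem \ref{model} are $P$-linear, so we may form this cone on $\Calg(w)$. On $F(\sigma_i^{\pm1})$, the differential of $F(\sigma_i^{\mp1})$ is a null-homotopy for both $U_1+U_4$ and $U_2+U_3$. Following the knot, we see that the cones for different edges are isomorphic filtered complexes. The proof of invariance now applies to the cone. For the Reidemeister moves use the edge $x_1$, and for a cyclic rotation use the same edge of the closed diagram for both words.
\end{rem}

\section{Relationship with HOMFLY-PT Homology}

The middle HOMFLY-PT homology $H_H(D)$ is the $E_2$ page of $F(w)$ tensored with the Koszul complex of $y_2+x_2,\dots,y_b+x_b$ \cite{Kho,Ras}. For a knot, the homotopies in Remark \ref{reduced} show that all edge variables act as a single variable $U$, both on $H_H(D)$ and on $E_2^F(D)$. Theorem \ref{model} does not settle Manolescu's conjecture, but it recovers the comparison made in \cite{Dow}.

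\begin{cor}
For a knot, $E_2^F(D)[U^{-1}]\cong H_H(D)[U^{-1}]$, by an isomorphism which preserves the Koszul and cube degrees. In particular the two theories have the same rank over $\Z_2[U]$.
\end{cor}

\begin{proof}
Once $\pi$ is inverted, $t_j=y_j/x_j$. So $\A(S)[\pi^{-1}]$ is $\B_S[\pi^{-1}]$, up to localization at $t=1$, and $t_j+1$ is a unit multiple of $y_j+x_j$. The two $E_1$ complexes therefore agree after inverting $\pi$, and $\pi$ acts on both $E_2$ pages as $U^b$.
\end{proof}

\end{document}
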